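\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbb I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathbf i}

\begin{document}

\title[A short proof of the trace formula]
{A short proof of the trace formula for operators with crossed magnetic and electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Dimassi--Petkov formula for the derivative of the spectral shift function of the pair $H_0=(D_x-By)^2+D_y^2+\epsilon x$, $H=H_0+V$. The trace class properties come from one estimate on wave packets, and the formula comes from one commutator identity. No pseudodifferential calculus is used, and less decay of $V$ is required. We also derive the weak field estimate of the same authors without their smoothness assumption.
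\end{abstract}

\maketitle

\section{Introduction}

In $L^2(\R^2)$ we study the operators
$$H_0=(D_x-By)^2+D_y^2+\epsilon x,\qquad H=H_0+V(x,y),$$
where $D_x=-\ii\partial_x$ and $D_y=-\ii\partial_y$. The real constants $B$ and $\epsilon\neq0$ measure the magnetic and the electric field, and $V$ is real and bounded. As usual, $H_0$ denotes the self-adjoint closure of the operator defined on $C_0^\infty(\R^2)$, so that $D(H)=D(H_0)$. Put $\la t\ra=(1+|t|^2)^{1/2}$, fix $\delta>0$, and let
\begin{equation}\label{eq:rho}
\rho(x,y)=\la x\ra^{-3/2-\delta}\la y\ra^{-1-\delta}.
\end{equation}
When $|V|\le C\rho$, Lemma 2 below allows one to define the spectral shift function $\xi(\lambda)=\xi(\lambda;B,\epsilon)$, up to a constant, by
$$\la\xi',f\ra=\tr\bigl(f(H)-f(H_0)\bigr),\qquad f\in C_0^\infty(\R)$$
(see \cite{Y} for the general theory). Our aim is a simple proof of the following representation of $\xi'$.

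\begin{thm}
Suppose that $V$ and its distributional derivative $\partial_xV$ are functions satisfying $|V|+|\partial_xV|\le C\rho$. Let $\epsilon\ne0$ and $f\in C_0^\infty(\R)$. Then $f(H)-f(H_0)$ and $(\partial_xV)f(H)$ are trace class, and
\begin{equation}\label{eq:main}
\tr\bigl(f(H)-f(H_0)\bigr)=-\frac1\epsilon\tr\bigl((\partial_xV)f(H)\bigr).
\end{equation}
\end{thm}

For $B=0$ the formula goes back to Robert and Wang \cite{RW}. For $B>0$ it is the main theorem of Dimassi and Petkov \cite[Theorem 1]{DP2}. They assume that $V$ and $\partial_xV$ are continuous and $\mathcal O(\la x\ra^{-2-\delta}\la y\ra^{-1-\delta})$, so the statement above contains theirs. Their first proof uses commutators with a truncation of $\partial_x$ and an approximation of $V$ by compactly supported potentials. In \cite{DP3} they dropped the continuity assumption and gave a much shorter proof, the simplest one we know of, in which $\partial_x$ is replaced by the translations
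$$(U_\tau u)(x,y)=u(x+\tau,y).$$
Both proofs rest on the Hilbert--Schmidt and trace class estimates of \cite[Lemma 8]{DP2}, which originate in \cite{DP1}. These are obtained by reducing $H_0$ to a normal form with a Fourier integral operator, cutting the phase space near the characteristic set, and applying the pseudodifferential calculus to each piece.

We take from \cite{DP3} the translations and the final limit $\tau\to0$, and we simplify the two steps which contain the work. First, we write a weight comparable to $\rho$ as an integral of rank one projections onto wave packets. This is the classical anti-Wick representation (see \cite{Be}). Both estimates then follow at once from the spectral theorem and the triangle inequality, and the exponent $2$ improves to $3/2$. Second, we work with $K=f(H)-f(H_0)$ as a whole and use the identity $[H_0,K]=-[V,f(H)]$. This replaces the splitting of the trace in \cite[Proposition 1]{DP3} and the study of operators such as $HU_\tau K(H+\ii)$ made there.

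The principal application of \eqref{eq:main} in \cite{DP2} concerns weak electric fields, and it also has a short proof. Set
$$Q_0=(D_x-By)^2+D_y^2,\qquad Q=Q_0+V.$$

\begin{thm}
Let $B>0$, let $p\ge2$ be real, and suppose that
$$|V|+|\partial_xV|\le C\la x\ra^{-p}\la y\ra^{-2}.$$
Every $\lambda_0\in\R\setminus\sigma(Q)$ has a neighborhood $\Xi\subset\R$ on which, for all sufficiently small $\epsilon>0$, the distribution $\xi'$ is a function satisfying
$$|\xi'(\lambda;B,\epsilon)|\le C\epsilon^{p-2}.$$
Here $\Xi$ and $C$ do not depend on $\epsilon$.
\end{thm}

In \cite[Theorem 2]{DP2} the bound $\mathcal O(\epsilon^{n-2})$ is proved for integers $n\ge2$ and smooth potentials with $\partial_x^\alpha\partial_y^\beta V=\mathcal O(\la x\ra^{-n-\delta-\alpha}\la y\ra^{-2-\delta-\beta})$ for all $\alpha,\beta$. Such potentials satisfy our hypothesis with $p=n+\delta$. The proof in \cite{DP2} uses Mourre theory and an induction on weighted products of resolvents. We compare $H$ with $H_0$ instead, and compute the spectral density of $H_0$ explicitly.

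Section 2 contains the whole proof of Theorem 1. Theorem 2 is deduced from it in Section 3.

\section{Representation formula for the spectral shift function}

In this section constants may depend on $B$, $\epsilon$ and $\delta$. We write $\|\cdot\|_{\tr}$ and $\|\cdot\|_{\HS}$ for the trace and Hilbert--Schmidt norms. We use two standard properties of a trace class operator $K$ (see \cite{S}): $\tr(AK)=\tr(KA)$ for bounded $A$, and $\tr(A_nK)\to\tr(AK)$ if the $A_n$ are uniformly bounded and converge strongly to $A$.

\begin{lem}
The operator $\rho\,(H_0^2+1)^{-1}$ is trace class, and the operators $\rho^{1/2}(H_0\pm\ii)^{-1}$ are Hilbert--Schmidt.
\end{lem}

\begin{proof}
Fix $\varphi\in C_0^\infty(\R^2)$ with $\|\varphi\|=1$. For $q=(a,b)$ and $k=(k_1,k_2)$ in $\R^2$, define a wave packet and its classical energy by
$$\varphi_{q,k}(x,y)=e^{\ii(k_1+Bb)x+\ii k_2y}\varphi(x-a,y-b),\qquad E=|k|^2+\epsilon a.$$
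Conjugation by the unitary map $\varphi\mapsto\varphi_{q,k}$ turns $H_0-E$ into
$$H_0+2k_1(D_x-By)+2k_2D_y,$$
which is independent of $q$ and affine in $k$. Hence
\begin{equation}\label{eq:moment}
\|(H_0-E)^4\varphi_{q,k}\|\le C\la k\ra^4\le C'\bigl(E^2+\la a\ra^2\bigr).
\end{equation}
Let $g(\lambda)=(\lambda^2+1)^{-1}$. Since either $|\lambda|\ge|E|/2$ or $|\lambda-E|\ge|E|/2$, we have
$$g(\lambda)\le4E^{-2}+16E^{-4}(\lambda-E)^4\qquad(E\neq0).$$
By the spectral theorem and \eqref{eq:moment}, it follows that $\|g(H_0)\varphi_{q,k}\|\le C\la a\ra E^{-2}$ when $E^2\ge\la a\ra$. This norm never exceeds $1$, so polar coordinates in $k$ give
$$\int_{\R^2}\|g(H_0)\varphi_{q,k}\|\,dk\le C\int_\R\min\bigl(1,\la a\ra E^{-2}\bigr)\,dE=4C\la a\ra^{1/2}.$$
In view of \eqref{eq:rho},
\begin{equation}\label{eq:finite}
\iint\rho(q)\,\|g(H_0)\varphi_{q,k}\|\,dk\,dq<\infty.
\end{equation}

Let $P_{q,k}$ be the orthogonal projection onto $\varphi_{q,k}$. Plancherel's formula in $k$ shows that, in the weak sense,
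$$(2\pi)^{-2}\iint\rho(q)P_{q,k}\,dk\,dq=w,$$
where $w$ is multiplication by the function $\rho*|\varphi|^2\ge c\rho$, with $c>0$. For $R_\pm=(H_0\pm\ii)^{-1}$ we have
$$\|P_{q,k}\,g(H_0)\|_{\tr}=\|g(H_0)\varphi_{q,k}\|,$$
$$\|R_\pm^*P_{q,k}R_\pm\|_{\tr}=\bigl(g(H_0)\varphi_{q,k},\varphi_{q,k}\bigr)\le\|g(H_0)\varphi_{q,k}\|.$$
By \eqref{eq:finite}, the integrals representing $wg(H_0)$ and $R_\pm^*wR_\pm$ converge absolutely in trace norm. Thus $wg(H_0)$ is trace class and $w^{1/2}R_\pm$ is Hilbert--Schmidt. Since $\rho/w$ is bounded, the lemma follows.
\end{proof}

The passage from $H_0$ to $H$ is standard. It uses the resolvent identity, as in \cite[Proposition 2]{DP2}, and the Cayley transform, as in \cite[Chapter 8]{Y}.

\begin{lem}
If $|V|\le C\rho$ and $f\in C_0^\infty(\R)$, then $f(H)-f(H_0)$ and $\rho f(H)$ are trace class.
\end{lem}

\begin{proof}
Put $R=(H+\ii)^{-1}$ and $R_0=(H_0+\ii)^{-1}$. By Lemma 1, the operator
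$$R-R_0=-(I-RV)\,(R_0\rho^{1/2})\,(V/\rho)\,(\rho^{1/2}R_0)$$
is trace class. By telescoping, the unitary operators $S=I-2\ii R$ and $S_0=I-2\ii R_0$ satisfy $\|S^n-S_0^n\|_{\tr}\le C|n|$ for $n\in\Z$. As a function of $(\lambda-\ii)/(\lambda+\ii)$, $f(\lambda)$ is smooth on the unit circle, so its Fourier coefficients $c_n$ decrease rapidly. Therefore the series
$$f(H)-f(H_0)=\sum_{n\in\Z}c_n(S^n-S_0^n)$$
converges in trace norm. Finally, $\rho f(H_0)$ is trace class by Lemma 1, because $(H_0^2+1)f(H_0)$ is bounded. Hence so is $\rho f(H)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem 1]
Write $F=f(H)$, $K=F-f(H_0)$ and $U=U_\tau$, where $0<\tau\le1$. The operators $U$ and $K$ preserve $D(H_0)$, and on this domain
\begin{equation}\label{eq:comm}
[U,H_0]=\epsilon\tau U,\qquad [H_0,K]=[H-V,F]=-[V,F].
\end{equation}
By Lemma 2, the operators $K$, $(\partial_xV)F$, $VF$, $FV=(V\bar f(H))^*$ and $VUF=UV(x-\tau,y)F$ are trace class. We claim that
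\begin{equation}\label{eq:key}
\epsilon\tau\tr(UK)=-\tr\bigl(U[V,F]\bigr)=-\tr\bigl([U,V]F\bigr).
\end{equation}

For the first equality, let $\Lambda=\one_{[-N,N]}(H_0)$. Apply the identity $\tr([A_1,A_2]A_3)=\tr(A_1[A_2,A_3])$ to the bounded operators $A_1=\Lambda U\Lambda$, $A_2=H_0\Lambda$ and the trace class operator $A_3=\Lambda K\Lambda$. Since $\Lambda$ commutes with $H_0$, \eqref{eq:comm} gives
$$\epsilon\tau\tr(\Lambda U\Lambda K)=-\tr\bigl(\Lambda U\Lambda[V,F]\bigr),$$
and we let $N\to\infty$. For the second equality, choose $\chi\in C_0^\infty(\R)$ with $\chi f=f$. Then $\chi(H)V$ is trace class, and
$$\tr(UFV)=\tr\bigl(UF\cdot\chi(H)V\bigr)=\tr\bigl(\chi(H)\cdot VUF\bigr)=\tr(VUF).$$
This proves \eqref{eq:key}.

Now $[U,V]=\tau UW_\tau$, where $W_\tau(x,y)=\int_0^1\partial_xV(x-s\tau,y)\,ds$. Thus \eqref{eq:key} reads
$$\epsilon\tr(U_\tau K)=-\tr\bigl(U_\tau\,(W_\tau/\rho)\,\rho F\bigr).$$
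The functions $W_\tau/\rho$ are uniformly bounded and converge almost everywhere to $\partial_xV/\rho$ as $\tau\to0$. They therefore converge strongly as multiplication operators. Also $U_\tau\to I$ strongly. Since $K$ and $\rho F$ are trace class, we obtain \eqref{eq:main} in the limit.
\end{proof}

\section{Estimates for weak electric fields}

We now work under the hypotheses of Theorem 2, and constants are independent of $\epsilon$. Put
$$v=\la x\ra^{-p/2}\la y\ra^{-1},\qquad R(z)=(H-z)^{-1},\qquad R_0(z)=(H_0-z)^{-1}.$$
Since $v^2\le\rho$ for $\delta=1/2$, the results of Section 2 apply. In particular, $R_0(z)v$ is Hilbert--Schmidt for $z\notin\R$.

We recall some facts about $Q_0=\Pi_1^2+\Pi_2^2$, where $\Pi_1=D_x-By$ and $\Pi_2=D_y$ (see \cite{AHS}). A Fourier transform in $x$ followed by a shift in $y$ turns $\Pi_1$ and $\Pi_2$ into $-By$ and $D_y$, and $Q_0$ into a harmonic oscillator. So $\sigma(Q_0)$ consists of the Landau levels $(2j+1)B$, $j\ge0$, each of infinite multiplicity. For $z\notin\sigma(Q_0)$, the resolvent $G(z)=(Q_0-z)^{-1}$ preserves the Schwartz space $\mathcal S$. It remains bounded, locally uniformly in $z$, after multiplication on the left or right by at most two factors $\Pi_j$ in total.

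Since $V$ is bounded and tends to zero at infinity, it is $Q_0$-compact, and Weyl's theorem gives $\sigma(Q_0)\subset\sigma(Q)$. Thus $\lambda_0$ is not a Landau level.

The next lemma uses the Birman--Schwinger factorization (see \cite{K}). It combines an $\mathcal O(\epsilon^{-1})$ resolvent bound with a second order expansion in $\epsilon$. For earlier uses of these two ingredients, see \cite[Section 4]{DP2} and, in dimension one, \cite[Section 4]{FH}.

\begin{lem}
For $z$ in a fixed small neighborhood of $\lambda_0$ with $\Im z>0$, and for small $\epsilon>0$, we have
$$\|R(z)v\|_{\HS}\le C\|R_0(z)v\|_{\HS}.$$
\end{lem}

\begin{proof}
Since $U_\tau=e^{\ii\tau D_x}$ and $U_\tau H_0U_{-\tau}=H_0+\epsilon\tau$, we have $e^{\ii tH_0}D_xe^{-\ii tH_0}=D_x-\epsilon t$. Let $\theta_j=\one_{[j,j+1)}(D_x)$ for $j\in\Z$. Then $\theta_je^{-\ii tH_0}\theta_l=0$ unless $|j-l+\epsilon t|<1$. The formula $R_0(z)=\ii\int_0^\infty e^{\ii tz}e^{-\ii tH_0}dt$ gives $\|\theta_jR_0(z)\theta_l\|\le2/\epsilon$. As $\sum_j\|\theta_ju\|\le C\|\la D_x\ra u\|$, we obtain
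\begin{equation}\label{eq:lap}
\|\la D_x\ra^{-1}R_0(z)\la D_x\ra^{-1}\|\le C/\epsilon.
\end{equation}

Next let $T(z)=xG(z)v$, defined on $\mathcal S$. The operators $D_x=\Pi_1+By$ and $X=x-\Pi_2/B$ commute with $\Pi_1$ and $\Pi_2$. Hence
$$D_x^rT(z)=G(z)D_x^rXv+B^{-1}\Pi_2G(z)D_x^rv,\qquad r=0,1.$$
Here $D_xX=\Pi_1x-\Pi_2y-B^{-1}\Pi_1\Pi_2+Bxy-\ii$, and the functions $v$, $xv$, $yv$, $xyv$ are bounded. It follows that $\la D_x\ra T(z)$ is bounded, uniformly for $z$ near $\lambda_0$.

On $\mathcal S$ we have $(H_0-z)G(z)v=v+\epsilon T(z)$, so $R_0(z)v=G(z)v-\epsilon R_0(z)T(z)$. Combining this with the adjoint of the same identity at $\bar z$, and using \eqref{eq:lap}, we find, in operator norm,
\begin{align*}
vR_0(z)v&=vG(z)v-\epsilon\,vG(z)T(z)+\epsilon^2\,T(\bar z)^*R_0(z)T(z)\\
&=vG(\lambda_0)v+\mathcal O\bigl(\epsilon+|z-\lambda_0|\bigr).
\end{align*}
Let $m=V/v^2$, a bounded function. By the resolvent identity, $I+mvG(\lambda_0)v$ has the inverse $I-mv(Q-\lambda_0)^{-1}v$. So $I+mvR_0(z)v$ has a uniformly bounded inverse when $\epsilon+|z-\lambda_0|$ is small. The lemma now follows from
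$$R_0(z)v=R(z)v\,\bigl(I+mvR_0(z)v\bigr).$$
\end{proof}

Define two positive measures on $\R$ by
$$\mu(J)=\|\one_J(H)v\|_{\HS}^2,\qquad\mu_0(J)=\|\one_J(H_0)v\|_{\HS}^2.$$

\begin{lem}
On a fixed small neighborhood of $\lambda_0$, and for small $\epsilon>0$, the measure $\mu_0$ has a density bounded by $C\epsilon^{p-1}$.
\end{lem}

\begin{proof}
Conjugation by $e^{\ii Bxy}$ leaves $v$ unchanged and turns $H_0$ into $D_x^2+(D_y+Bx)^2+\epsilon x$. After a Fourier transform in $y$, with dual variable $\eta$, this is the direct integral of the oscillators
$$h(\eta)=D_x^2+B^2(x-s)^2+\epsilon s+\frac{\epsilon^2}{4B^2},\qquad s=-\frac\eta B-\frac{\epsilon}{2B^2}.$$
Since $\int\la y\ra^{-2}dy=\pi$, we get
$$\mu_0(J)=\frac12\int_\R\bigl\|\one_J(h(\eta))\la x\ra^{-p/2}\bigr\|_{\HS}^2\,d\eta.$$
Let $\psi_j$, $j\ge0$, be the real normalized eigenfunctions of $D_t^2+B^2t^2$. Expand in the basis $\psi_j(x-s)$, and in each term take the eigenvalue $\lambda$ of $h(\eta)$ as the variable of integration. This shows that $\mu_0$ has the density
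\begin{equation}\label{eq:density}
\frac B{2\epsilon}\sum_{j\ge0}\int_\R\la s_j+t\ra^{-p}\psi_j(t)^2\,dt,\qquad
s_j=\frac1\epsilon\Bigl(\lambda-(2j+1)B-\frac{\epsilon^2}{4B^2}\Bigr).
\end{equation}
For $\lambda$ near $\lambda_0$ and small $\epsilon$ we have $|s_j|\ge c(j+1)/\epsilon$. Moreover,
$$\la s_j+t\ra^{-p}\le|2/s_j|^p+|2t/s_j|^{2p},\qquad\int_\R|t|^{2p}\psi_j(t)^2\,dt\le C(j+1)^p.$$
The first inequality follows by comparing $|t|$ with $|s_j|/2$. The second follows for integer $p$ by expressing $t$ through the creation and annihilation operators, and then for all $p$ by H\"older's inequality. So the $j$th integral in \eqref{eq:density} is at most $C\epsilon^p(j+1)^{-p}$, and it remains to sum over $j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem 2]
Let $\Xi$ be a small open interval around $\lambda_0$. For $\lambda\in\Xi$ and small $\gamma>0$, Lemma 3 with $z=\lambda+\ii\gamma$ says that
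$$\int\frac{\gamma\,d\mu(t)}{(t-\lambda)^2+\gamma^2}\le C\int\frac{\gamma\,d\mu_0(t)}{(t-\lambda)^2+\gamma^2}<\infty.$$
Letting $\gamma\to0$, we get $\mu\le C\mu_0$ on $\Xi$ by Stieltjes inversion.

Given $f\in C_0^\infty(\Xi)$, write $f=f_1f_2$ with $|f_1|=|f_2|=|f|^{1/2}$. Since $f_1$ is bounded and compactly supported, Lemma 2 implies that $(\partial_xV)f_1(H)$ is trace class. Theorem 1, the bound $|\partial_xV|\le Cv^2$ and Lemma 4 now give
\begin{align*}
|\la\xi',f\ra|&=\frac1\epsilon\bigl|\tr\bigl(f_2(H)(\partial_xV)f_1(H)\bigr)\bigr|
\le\frac C\epsilon\|f_2(H)v\|_{\HS}\|vf_1(H)\|_{\HS}\\
&=\frac C\epsilon\int|f|\,d\mu\le C'\epsilon^{p-2}\|f\|_{L^1}.
\end{align*}
By duality, $\xi'$ is given on $\Xi$ by a function bounded by $C'\epsilon^{p-2}$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AHS} J. Avron, I. Herbst and B. Simon, {\em Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. {\bf 45} (1978), 847--883.

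\bibitem{Be} F. A. Berezin, {\em Covariant and contravariant symbols of operators}, Math. USSR Izv. {\bf 6} (1972), 1117--1151.

\bibitem{DP1} M. Dimassi and V. Petkov, {\em Resonances for magnetic Stark Hamiltonians in two dimensional case}, Int. Math. Res. Not. (2004), no. 77, 4147--4179.

\bibitem{DP2} M. Dimassi and V. Petkov, {\em Spectral shift function for operators with crossed magnetic and electric fields}, Rev. Math. Phys. {\bf 22} (2010), 355--380; arXiv:0907.2164.

\bibitem{DP3} M. Dimassi and V. Petkov, {\em Spectral problems for operators with crossed magnetic and electric fields}, J. Phys. A {\bf 43} (2010), 474015; arXiv:1006.0202.

\bibitem{FH} R. Froese and I. Herbst, {\em Resonances in the one dimensional Stark effect in the limit of small field}, arXiv:1907.03333.

\bibitem{K} T. Kato, {\em Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. {\bf 162} (1966), 258--279.

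\bibitem{RW} D. Robert and X. P. Wang, {\em Time-delay and spectral density for Stark Hamiltonians. II. Asymptotics of trace formulae}, Chinese Ann. Math. Ser. B {\bf 12} (1991), 358--383.

\bibitem{S} B. Simon, {\em Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Y} D. R. Yafaev, {\em Mathematical Scattering Theory: General Theory}, Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}
}

\end{document}
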